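# Mutually dark equivalence relations in the Ershov hierarchy: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhenov, Mustafa, San Mauro, Sorbi and Yamaleev proved that every nonzero level of the Ershov hierarchy other than $\Pi^{-1}_1$ properly contains two mutually dark equivalence relations with finite classes. They also proved that such a pair has no infimum and no $\Delta^0_2$ supremum under computable reducibility. We give a short, self-contained proof. The relations are defined by an explicit three-colouring from sets built with a single list of markers. The statements about infima and suprema need no further stage-by-stage construction. The same pair also has no supremum at its own level.

## 1. Introduction

Equivalence relations have domain $\omega$ unless stated otherwise. A function $f$ *reduces* $R$ to $S$ if $x\,R\,y\iff f(x)\,S\,f(y)$ for all $x,y$. We write $R\le_c S$ if there is a computable reduction. Bounds, infima and suprema refer to $\le_c$. The relation $R\oplus S$ is the disjoint sum of a copy of $R$ on the even numbers and a copy of $S$ on the odd numbers.

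A relation is *infinite* if it has infinitely many classes. A *transversal* is a set of pairwise inequivalent numbers. An infinite relation is *$A$-dark* if it has no infinite $A$-c.e. transversal, and *dark* if it is $\emptyset$-dark. Relations $R,S$ are *mutually dark* if $R$ is $S$-dark and $S$ is $R$-dark.

Throughout, $a$ is a notation in Kleene's $\mathcal O$, and
$$\mathcal X=\Sigma^{-1}_a\ \text{ with }|a|\ge1,\qquad\text{or}\qquad \mathcal X=\Pi^{-1}_a\ \text{ with }|a|\ge 2.$$
The dual class $\mathcal X^d$ consists of the complements of sets in $\mathcal X$. A set is *properly* in $\mathcal X$ if it lies in $\mathcal X\setminus\mathcal X^d$.

Call a class $\Gamma$ of sets *closed* if it contains the computable sets, is closed downward under $\le_m$, and contains $(Y\cap C)\cup(Z\setminus C)$ whenever $Y,Z\in\Gamma$ and $C$ is computable. Examples are $\mathcal X$, $\mathcal X^d$, the $\omega$-c.e. sets and $\Delta^0_2$. We regard relations as sets of pairs, so $R\le_c S$ implies $R\le_m S$.

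**Theorem 1.** *There are mutually dark equivalence relations, both properly in $\mathcal X$, all of whose classes are finite.*

**Theorem 2.** *Let $R$ be infinite and let $S$ be $R$-dark. (This holds if $R,S$ are mutually dark.)*

*(a) $R,S$ have no infimum in any closed class containing them. If they are properly in $\mathcal X$, they have no infimum among the relations properly in $\mathcal X$.*

*(b) There is a common upper bound $M\le_T R\oplus S$ such that no common upper bound is computably reducible to both $R\oplus S$ and $M$. In particular, if $R,S\in\Delta^0_2$, they have no supremum in $\Delta^0_2$.*

*(c) If $R$ is also dark and all classes of $R$ and $S$ are finite, then $R,S$ have no supremum in any closed class containing them.*

An upper bound in $\mathcal X$ of a relation properly in $\mathcal X$ is itself properly in $\mathcal X$. So the pair from Theorem 1 shows that **the degrees of the equivalence relations properly in $\mathcal X$ form neither a lower nor an upper semilattice.**

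### Previous work

Theorem 1 and the non-existence statements in Theorem 2(a),(b) make up the main result of Bazhenov, Mustafa, San Mauro, Sorbi and Yamaleev [3]. We use the numbering of the arXiv version.

- Theorem 1 is [3, Theorem 4.6]. Its proof builds the relations directly, with six families of requirements and restraints given by pairs of strings. It tracks ordinal counters on pairs of numbers as classes are merged and split. The verification refers back to an earlier priority construction [3, Theorem 3.2], and the $\Pi$ levels need a separate set-up.
- Part (a), for mutually dark pairs, corresponds to [3, Lemma 4.9].
- The absence of $\Delta^0_2$ suprema is [3, Theorems 5.1 and 5.3]. It is proved by a $\emptyset'$-construction that diagonalizes against all reductions.

Andrews and Sorbi [2] had shown that two dark c.e. equivalence relations have no supremum among c.e. equivalence relations. Later, Andrews, Belin and San Mauro [1, Theorem 2.3] gave a general criterion for having no supremum among all equivalence relations. Their proof is also a diagonal construction, with an oracle that includes $\emptyset''$. I know of no earlier proof of Theorem 1 other than the one in [3].

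### What is new

The main contribution is the proof.

1. **The construction involves no equivalence relations.** It builds sets, using one kind of marker, and a formula turns the sets into relations. Transitivity is automatic, no counters are tracked on pairs, and the $\Sigma$ and $\Pi$ levels are treated together. Darkness follows because two of any four points share one of three colours.
2. **Infima are excluded by counting classes.** Every common lower bound has only finitely many.
3. **Suprema are excluded without diagonalization.** The bound $M$ simply joins the $n$-th class of $R$ to the $n$-th class of $S$.

Part (c) is a by-product that I have not found in the literature beyond the c.e. case. In [3], failure of suprema within a level is proved for certain non-dark pairs (Proposition 5.4). It is also proved for one mutually dark pair within the $\omega$-c.e. relations, by a further priority construction (Theorem 5.5). That theorem follows at once from Theorems 1 and 2(a),(c).

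One finite-injury argument remains, and it is given in full. Mutually dark relations are Turing incomparable, since each computes an infinite transversal of itself. Thus Theorem 1 for $\Sigma^{-1}_1$ already implies the Friedberg–Muchnik theorem [5, 6]. Our construction is a version of their argument with one copying instruction added.

## 2. The Ershov hierarchy

Put $\varepsilon=0$ if $\mathcal X=\Sigma^{-1}_a$, and $\varepsilon=1$ if $\mathcal X=\Pi^{-1}_a$. An *$\mathcal X$-approximation* consists of a computable $\{0,1\}$-valued function $f$ and a computable *counter* $\gamma$ such that
$$f(x,0)=\varepsilon,\qquad \gamma(x,0)=a,\qquad \gamma(x,s+1)\le_{\mathcal O}\gamma(x,s),$$
with strict inequality whenever $f(x,s+1)\ne f(x,s)$. The class $\mathcal X$ consists of the limits $\lim_s f(\cdot,s)$.

It is immediate from the definition that $\mathcal X$ and $\mathcal X^d$ are closed. We use two further standard facts.

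*Every c.e. set is in $\mathcal X$.* At a $\Sigma$ level this takes one change. At a $\Pi$ level it takes two, $1\to0\to1$. This is our only use of the hypothesis $|a|\ge2$.

*There is a uniformly computable list $(f_e,\gamma_e)$ of $\mathcal X$-approximations whose limits $Z_e$ exhaust $\mathcal X$.* On input $x$, start with value $\varepsilon$ and counter $a$. For $k=0,1,\dots$ in turn, wait until $\varphi_e(x,k)$ returns a pair $(v,b)$ with $v\in\{0,1\}$ and with $b$ seen to be $<_{\mathcal O}$ the current counter. Then adopt $v$ and $b$ as the value and counter. This is effective because $\{b:b<_{\mathcal O}c\}$ is c.e. uniformly in $c\in\mathcal O$. Any given set in $\mathcal X$ is obtained by letting $\varphi_e(x,k)$ return its value and counter just after the $(k+1)$-st drop of the counter at $x$.

## 3. Existence

**Lemma 3.** *There are sets $A_0,A_1,X_0,X_1$ such that the following hold for $i=0,1$, where $B_i=A_i\oplus X_i$ is the usual join of sets.*

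1. *$A_i$ is c.e. and coinfinite, and some partial computable function agrees with $X_i$ on $A_i$.*
2. *$X_i$ is properly in $\mathcal X$.*
3. *Every infinite $B_{1-i}$-c.e. set has four elements in some interval contained in $A_i$.*

*Proof.* Let $W^B_{e,s}$ be the part of the $e$-th $B$-c.e. set enumerated in $s$ steps. As usual, it depends only on $B$ below $s$.

Start with $A_i=\emptyset$ and $X_i(x)=\varepsilon$ for all $x$. We keep a finite increasing list of numbers called *markers*, initially empty, with positions numbered from $0$. At stage $s$, the marker $m$ in position $2e+i$ is *ready* if it has never performed the fill step below and, for the current $B_{1-i}$, the set $W^{B_{1-i}}_{e,s}$ has at least four elements in the open interval $(m,s)$.

> **Stage $s$.** Take the leftmost marker $m$, say in position $2e+i$, that is ready or has $X_i(m)\neq f_e(m,s)$. If there is one, it *acts*:
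>
> - *copy:* set $X_i(m):=f_e(m,s)$;
> - *fill:* if $m$ is ready, enumerate all of $(m,s)$ into $A_i$;
> - delete all markers to the right of $m$.
>
> In any case, append $s$ to the list.

Each number $x$ becomes a marker exactly once, at stage $x$, and keeps its position unless it is deleted.

We claim that every position is eventually held by a *permanent* marker, one that is never deleted, and that this marker acts only finitely often. Argue by induction on the position $2e+i$. Once the earlier permanent markers are in place and have stopped acting, this position is occupied within one stage, and its occupant $m$ is never deleted. It fills at most once. It changes $X_i(m)$ only finitely often, because $f_e(m,s)$ converges. This proves the claim.

No marker to the left of a permanent marker $m$ acts after stage $m$. So from then on, $m$ acts whenever it is ready or $X_i(m)\ne f_e(m,s)$.

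(1) Clearly $A_i$ is c.e. After the stage at which $x$ enters $A_i$, the number $x$ is never a marker again. Hence $A_i$ omits all the permanent markers. Also, $X_i(x)$ changes only when the marker $x$ acts. So we can compute its final value for $x\in A_i$ by waiting for $x$ to enter $A_i$.

(2) Given $x$, compute the position $2e+j$ that it receives at stage $x$. Let $t(x,s)$ be the last stage before $s$ at which $x$ copied a value into $X_i$, or $0$ if there is none. Then $t$ is computable and nondecreasing in $s$, and the value of $X_i(x)$ at the start of stage $s$ is $f_e(x,t(x,s))$. With the counter $\gamma_e(x,t(x,s))$, this is an $\mathcal X$-approximation. So $X_i\in\mathcal X$.

For every $e$, the permanent marker $m$ in position $2e+i$ satisfies $X_i(m)=Z_e(m)$. So $X_i$ is not the complement of any $Z_e$, that is, $X_i\notin\mathcal X^d$.

(3) Suppose $W=W_e^{B_{1-i}}$ is infinite, and let $m$ be the permanent marker in position $2e+i$. Since $W$ has four elements above $m$ and the oracle converges pointwise, $m$ would be ready at all large stages if it never filled. So it fills at some stage $s$.

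From then on, only $m$ and markers $\ge s$ act. The marker $m$ does not touch $B_{1-i}$, and markers $\ge s$ change nothing below $s$. So the four elements seen at stage $s$ belong to $W$. They lie in $(m,s)\subseteq A_i$. ∎

We now colour the intervals of $A_i$. Merging intervals is a known way to obtain dark c.e. relations with finite classes; see, for example, [4, §2.2]. Coding a set on the pairs $\{2x,2x+1\}$ is used in [3]. The colouring lets us do both at once.

**Proof of Theorem 1.** Partition $\omega$ into *$i$-blocks*: the maximal intervals contained in $A_i$, and the singletons $\{x\}$ with $x\notin A_i$. For $x\in\omega$ and $j\in\{0,1\}$, give $2x+j$ the colour
$$c_i(2x+j)=\begin{cases}2&\text{if }x\in X_i,\\ j&\text{if }x\notin X_i.\end{cases}$$
Define
$$u\;R_i\;v\iff \lfloor u/2\rfloor\text{ and }\lfloor v/2\rfloor\text{ lie in the same $i$-block, and }c_i(u)=c_i(v).$$
This is an equivalence relation computable from $B_i$. The blocks are finite because $A_i$ is coinfinite. So all classes are finite, and $R_i$ is infinite.

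*$R_i$ is properly in $\mathcal X$.* We have
$$2x\;R_i\;(2x+1)\iff x\in X_i.$$
So $X_i\le_m R_i$, and therefore $R_i\notin\mathcal X^d$.

Let $C$ be the computable set of all pairs $(2x,2x+1)$ and $(2x+1,2x)$. On $C$, the relation $R_i$ agrees with $\{(u,v):\lfloor u/2\rfloor\in X_i\}$, which is in $\mathcal X$. Outside $C$ it is c.e. Indeed, a pair $(u,v)\notin C$ with $u\neq v$ has $\lfloor u/2\rfloor\ne\lfloor v/2\rfloor$. Wait until these two numbers and all numbers between them have entered $A_i$. Then compute both colours by Lemma 3(1), and enumerate the pair if they agree. Since $\mathcal X$ is closed and contains the c.e. sets, $R_i\in\mathcal X$.

*$R_i$ is $R_{1-i}$-dark.* Let $W$ be an infinite $R_{1-i}$-c.e. set. Then $\{\lfloor u/2\rfloor:u\in W\}$ is an infinite $B_{1-i}$-c.e. set. By Lemma 3(3), there are four elements $u\in W$ with $\lfloor u/2\rfloor$ in one $i$-block. Two of them have the same colour, so $W$ is not a transversal of $R_i$. ∎

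## 4. Infima and suprema

In this section $R$ is infinite and $S$ is $R$-dark. Part (ii) of the next lemma is the orbit argument of Andrews and Sorbi [2, Lemma 4.6], relativized.

**Lemma 4.**

*(i) If an equivalence relation $T$ on a computable set is computably reducible to both $R$ and $S$, then $T$ has finitely many classes.*

*(ii) If $E$ is $A$-dark, then the range of every $A$-computable reduction $q$ of $E$ to itself meets every $E$-class.*

*Proof.* (i) The set of least elements of $T$-classes is $R$-computable. The reduction to $S$ maps it injectively onto an $R$-c.e. transversal of $S$. So it is finite.

(ii) Suppose the range misses the class of $z$. If $q^k(z)\,E\,q^l(z)$ with $k<l$, then $z\,E\,q^{l-k}(z)$, which is impossible. So $\{q^k(z):k\in\omega\}$ is an infinite $A$-c.e. transversal, a contradiction. ∎

**Proof of Theorem 2(a).** Let $T\le_c R,S$. By Lemma 4(i), $T$ has finitely many classes, so both reductions miss a class. Hence $T^+=T\oplus\mathrm{Id}_1$ is also a common lower bound, where $\mathrm{Id}_1$ is the relation with one class. It has more classes than $T$, so $T<_cT^+$.

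Since $T\le_cT^+\le_cR$, the relation $T^+$ belongs to every closed class containing $R$, and it is outside $\mathcal X^d$ if $T$ is. So $T$ is not an infimum in any of the structures considered. ∎

A *gluing* is an equivalence relation that agrees with $R\oplus S$ on pairs of even numbers and on pairs of odd numbers. Every gluing is a common upper bound of $R$ and $S$. A class is *mixed* if it contains both an even and an odd number. Gluings are called *pure quotients* in [1], and the first step of the next proof is that of [1, Lemma 2.1].

**Lemma 5.** *If $R,S\le_cT\le_cR\oplus S$, then there is a gluing $V\le_cT$ with only finitely many mixed classes.*

*Proof.* Let $f$ and $g$ be computable reductions of $R$ and $S$ to $T$. Put $k(2x)=f(x)$ and $k(2x+1)=g(x)$, and define $u\,V\,v\iff k(u)\,T\,k(v)$. Then $V$ is a gluing and $V\le_cT$.

Let $h$ be a computable reduction of $V$ to $R\oplus S$, and put
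$$C_0=\{u\text{ even}:h(u)\text{ odd}\},\qquad C_1=\{u\text{ odd}:h(u)\text{ even}\}.$$
On each $C_j$, the map $u\mapsto\lfloor u/2\rfloor$ reduces $V$ to one of $R,S$, and the map $u\mapsto\lfloor h(u)/2\rfloor$ reduces it to the other. By Lemma 4(i), $C_0\cup C_1$ meets only finitely many $V$-classes. It meets every mixed class, because the parity of $h$ is constant on each $V$-class. ∎

**Proof of Theorem 2(b).** Order the classes of $R$, and those of $S$, by their least elements. Let $M$ be the gluing that joins the $n$-th class of $R$ to the $n$-th class of $S$ for every $n$. Then $M\le_TR\oplus S$, and every $M$-class is mixed.

Suppose a common upper bound is computably reducible to both $R\oplus S$ and $M$. By Lemma 5, there are a gluing $V$ with finitely many mixed classes and a computable reduction $h$ of $V$ to $M$. Then $p(x)=h(2x+1)$ reduces $S$ to $M$.

On the computable set $C=\{x:p(x)\text{ is even}\}$, the map $p/2$ reduces $S$ to $R$. By Lemma 4(i), $C$ meets only finitely many $S$-classes, so $p(C)$ meets only finitely many $M$-classes. In the $j$-th of these classes, fix an even number $2r_j$ and an odd number $2s_j+1$. We move the even values of $p$ to the odd side (compare [1, §1.1]) by setting
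$$q(x)=\begin{cases}(p(x)-1)/2&\text{if }x\notin C,\\ s_j&\text{if }x\in C\text{ and }(p(x)/2)\;R\;r_j.\end{cases}$$
The function $q$ is $R$-computable, and $(2q(x)+1)\,M\,p(x)$ for all $x$. So $q$ reduces $S$ to itself. By Lemma 4(ii), its range meets every $S$-class. As every $M$-class contains an odd number, the range of $p$ meets every $M$-class.

Thus for every $u$ there is an $x$ with $h(u)\,M\,h(2x+1)$, that is, $u\,V\,(2x+1)$. So each of the infinitely many $V$-classes containing an even number is mixed, a contradiction.

Finally, if $R,S\in\Delta^0_2$, then $R\oplus S$ and $M$ are both $\Delta^0_2$. A supremum in $\Delta^0_2$ would reduce to both, so there is none. ∎

**Proof of Theorem 2(c).** Suppose $T$ is a supremum in a closed class $\Gamma$ containing $R$ and $S$. Splitting pairs by parity shows that $R\oplus S\in\Gamma$, so $T\le_cR\oplus S$. Take $V\le_cT$ from Lemma 5. Then $V\in\Gamma$, and its classes are finite. Moreover $V$ is dark, since the even or the odd part of an infinite c.e. transversal would give an infinite c.e. transversal of $R$ or of $S$.

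Choose an even $u$ and an odd $v$ whose $V$-classes are not mixed, and let $U$ result from merging these two classes. Then $U$ is a gluing that differs from $V$ on finitely many pairs. So $U$ is a common upper bound in $\Gamma$, and $V\le_cT\le_cU$.

As in [2, Lemma 2.6], the computable map that sends the finite class $[v]_V$ to $u$ and fixes all other numbers reduces $U$ to $V$. Composing these reductions gives a computable reduction of $V$ to itself whose range misses $[v]_V$. This contradicts Lemma 4(ii). ∎

## References

[1] U. Andrews, D. F. Belin and L. San Mauro, *On the structure of computable reducibility on equivalence relations of natural numbers*, J. Symbolic Logic 88 (2023), 1038–1063. arXiv:2105.12534.

[2] U. Andrews and A. Sorbi, *Joins and meets in the structure of ceers*, Computability 8 (2019), 193–241. arXiv:1802.09249.

[3] N. Bazhenov, M. Mustafa, L. San Mauro, A. Sorbi and M. Yamaleev, *Classifying equivalence relations in the Ershov hierarchy*, Arch. Math. Logic 59 (2020), 835–864. arXiv:1810.03559.

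[4] V. Delle Rose, L. San Mauro and A. Sorbi, *Classifying word problems of finitely generated algebras via computable reducibility*, arXiv:2305.11563 (2023).

[5] R. M. Friedberg, *Two recursively enumerable sets of incomparable degrees of unsolvability*, Proc. Nat. Acad. Sci. USA 43 (1957), 236–238.

[6] A. A. Muchnik, *On the unsolvability of the problem of reducibility in the theory of algorithms*, Dokl. Akad. Nauk SSSR 108 (1956), 194–197.
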